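\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\POm}{\mathrm P\Omega}

\begin{document}

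\title{Finite simple groups of Lie type and essential dimension at a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the computation of the essential dimension of the finite
simple groups of Lie type at every prime. Equivalently, we find the
least degree of a faithful representation of each of their Sylow
subgroups. The new cases include the exceptional groups at all primes,
the unitary groups at the defining prime, and the symplectic,
orthogonal and unitary groups at the prime $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ an algebraically closed field. The
\emph{essential dimension} $\ed(G)$ is the least $d$ such that every
$G$-Galois algebra over a field containing $k$ descends to a subfield
of transcendence degree at most $d$ over $k$; see~\cite{BR}. If, before
descending, one may pass to a finite extension of degree prime to a
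given prime $\ell$, one obtains the \emph{essential $\ell$-dimension}
$\ed(G;\ell)\leqslant\ed(G)$.

Suppose $\ell$ divides $|G|$. In characteristic $\ell$ one has
$\ed(G;\ell)=1$ by~\cite{RV}, so we will always assume that
$\operatorname{char}(k)\neq\ell$. N.~Karpenko and
A.~Merkurjev~\cite[Theorem 4.1]{KM} proved that then
\begin{equation}\label{e.km}
\ed(G;\ell)=\rdim(S),
\end{equation}
where $S$ is a Sylow $\ell$-subgroup of $G$ and $\rdim(S)$ is the least
dimension of a faithful representation of $S$ over $k$.

The problem of evaluating~\eqref{e.km} for the finite simple groups has
been taken up in a series of papers by H.~Knight. The alternating groups
are well understood; see~\cite{BR,MR09}. For groups of Lie type the
following was known. At the defining prime, M.~Bardestani,
K.~Mallahi-Karai and H.~Salmasian~\cite{BMS} treated the linear groups
in odd characteristic, and Knight~\cite{Kn1} treated the linear,
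symplectic and even-dimensional orthogonal groups. Knight also treated
the classical groups at odd non-defining primes~\cite{Kn2}, and, at the
prime $2$, the groups $\PSL_n(q)$ with $n$ odd, $n=2$ or
$q\equiv1\pmod4$~\cite{Kn3}. The parallel problem for split simple
algebraic groups was recently settled by S.~Gu, D.~Ofek and
J.-K.~Yu~\cite{GOY}.

In this paper we settle all remaining cases for the finite simple
groups of Lie type. We do not treat the $26$ sporadic groups, for which
evaluating~\eqref{e.km} is a finite computation. The absolute essential
dimension of the finite simple groups remains open.

Throughout, $\bG$ is a simply connected simple algebraic group over
$\overline{\bbF}_p$ with root system $\Sigma$ and Weyl group $W$, $F$ is
a Steinberg endomorphism, and $G=\bG^F/Z(\bG^F)$. We write $q=p^r$ for
the usual parameter of $G$; for the Suzuki and Ree groups, $q$ is an odd
power of $2$ or $3$. The superscripts in $\PSL_n^{\pm}(q)$ and
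$E_6^{\pm}(q)$ distinguish the untwisted form ($+$) from the twisted
form ($-$). In the three theorems below $G$ is assumed to be simple. We
include the known cases in the statements, so that the answer appears
in one place.

\begin{thm}\label{thm.defining}
Let $h^\vee$ be the dual Coxeter number of $\Sigma$. Then
\[ \ed(G;p)=r\,q^{h^\vee-2}, \]
with the following exceptions:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}
\hline
$G$ & $\ed(G;p)$\\ \hline
$\Sp_{2n}(q)$, $p=2$, $n\geqslant3$ & $r(q^{n-1}+q^{2n-3})/2$\\
$G_2(q)$, $p=3$ & $2rq$\\
${}^2B_2(q)$ & $r\sqrt{q/2}$\\
${}^2G_2(q)$ & $rq$\\
${}^2F_4(q)$ & $rq^4\sqrt{q/2}$\\ \hline
\end{tabular}
\end{center}
\end{thm}

Recall that $h^\vee=4,6,9,12,18,30$ for $\Sigma=G_2,D_4,F_4,E_6,E_7,E_8$.

Now let $\ell\neq p$ be odd, and let $d$ be the order of $q$ modulo
$\ell$. The order $|\bG^F|$ is given by a polynomial in $q$. Let $a(d)$
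be the multiplicity of the cyclotomic polynomial $\Phi_d$ in it. For
untwisted groups, $a(d)$ is the number of degrees of $W$ divisible
by~$d$.

\begin{thm}\label{thm.odd}
Let $\ell\neq p$ be an odd prime dividing $|G|$. Then
$\ed(G;\ell)=a(d)$, except in the following cases.

\smallskip
(a) $G=\PSL_n^\eta(q)$ and $\ell$ divides both $n$ and $q-\eta$. Let
$n_\ell$ be the $\ell$-part of $n$. The value is $n_\ell(n-n_\ell)$ if
$n\neq n_\ell$. It is $n^2/\ell$ if $n=n_\ell$, except that it is $2$ if
$n=3$ and $9\nmid q-\eta$.

\smallskip
(b) $\ell=3$ and $G$ is exceptional. The value is $3$ for $G_2(q)$,
${}^3D_4(q)$ and ${}^2F_4(q)$; it is $9$ for $F_4(q)$, $27$ for $E_7(q)$
and $81$ for $E_8(q)$. For $E_6^\eta(q)$ it is $27$ if
$q\equiv\eta\pmod3$ and $9$ otherwise.

\smallskip
(c) $\ell=5$ and $G=E_8(q)$. The value is $25$ if $q\equiv\pm1\pmod5$
and $5$ if $q\equiv\pm2\pmod5$.
\end{thm}

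\begin{example}\label{ex.e8}
For $G=E_8(2)$ we obtain
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\ell$ & $2$ & $3$ & $5$ & $7$ & $11,13,17,31$ & other divisors of $|G|$\\ \hline
$\ed(G;\ell)$ & $2^{28}$ & $81$ & $5$ & $4$ & $2$ & $1$\\ \hline
\end{tabular}\,.
\end{center}
\end{example}

It remains to consider $\ell=2$ and $q$ odd. For an even integer
$N\geqslant4$ with $2$-part $N_2$, set
\[ \mu(N)=\begin{cases} N_2(N-N_2) & \text{if } N\neq N_2,\\
N^2/4 & \text{if } N=N_2.\end{cases} \]

\begin{thm}\label{thm.two}
Suppose $q$ is odd. Then $\ed(G;2)$ is as follows.

\smallskip
(a) For $G_2(q)$ and ${}^3D_4(q)$ it is $4$; for ${}^2G_2(q)$ it is $3$;
for $F_4(q)$ and $E_6^\pm(q)$ it is $16$; for $E_7(q)$ it is $64$; for
$E_8(q)$ it is $128$.

\smallskip
(b) For $\PSL_2(q)$ it is $2$. For $\PSL_N^\eta(q)$ and $\Omega_N(q)$
with $N$ odd, it is $N-1$. For $\POm_{2n}^\eta(q)$ with $n\geqslant3$
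and $q^n\equiv-\eta\pmod4$, it is $2n-2$.

\smallskip
(c) For $\PSp_{2n}(q)$ with $n\geqslant2$, and for $\POm_{2n}^\eta(q)$
with $n\geqslant3$ and $q^n\equiv\eta\pmod4$, it is $\mu(2n)$.

\smallskip
(d) For $\PSL_N^\eta(q)$ with $N\geqslant4$ even, it is $2\mu(N)$ if $N$
is a power of $2$ and $q\equiv\eta\pmod4$, and $\mu(N)$ otherwise.
\end{thm}

At the defining prime, our lower bounds follow the method of
V.~Landazuri and G.~Seitz~\cite{LS}, who restrict representations to the
unipotent radical of a parabolic subgroup. For untwisted groups,
characters of Sylow $p$-subgroups of the kind we need have been
constructed in~\cite{HLM,LMP1,LMP2}. We give direct arguments, which
also cover the twisted groups.

At the other primes we count orbits of weights. This method was applied
to root lattices by A.~Meyer and Z.~Reichstein~\cite{MR09} and by
M.~MacDonald~\cite{Mac}, in their work on normalizers of maximal tori,
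and it is combined with glue codes in~\cite{GOY}. A finite group only
sees a finite quotient of the root lattice, in which orbits can shrink.
The point to be proved is that the relevant orbits keep their size
modulo $\ell$, or modulo $4$ when $\ell=2$.

\section{Faithful representations of $\ell$-groups}

Let $S$ be a finite $\ell$-group. The number $\rdim(S)$ is the same over
all algebraically closed fields of characteristic $\neq\ell$;
see~\cite[Section 15.5]{Se}. In particular, for $\ell\neq p$ we may
bound it using representations over $\overline{\bbF}_p$. We write
$\widehat A$ for the character group of an abelian group $A$. We say
that a representation \emph{lies over} a character $\chi$ of a central
subgroup if that subgroup acts through $\chi$.

\begin{lem}[{\cite[Lemma 2.3]{MR10}}]\label{lem.centre}
Suppose $Z=Z(S)$ is elementary abelian of rank $s$. Assume that every
irreducible representation of $S$ which is non-trivial on $Z$ has
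dimension at least $m$, and that $\widehat Z$ is generated by characters
over which there lies a representation of dimension $m$. Then
$\rdim(S)=sm$.
\end{lem}

\begin{proof}
A representation of $S$ is faithful if and only if it is faithful on
$Z$, that is, if and only if the central characters of its irreducible
constituents generate $\widehat Z$.
\end{proof}

\begin{lem}[{A.~Duncan and Z.~Reichstein, \cite[Lemma 2.1]{DR}}]\label{lem.eigen}
Let $1\neq S\subset\GL(V)$. There is a central element $g\in S$ of order
$\ell$ such that $S$ acts faithfully on the $\zeta$-eigenspace of $g$,
where $\zeta$ is a primitive $\ell$th root of unity.
\end{lem}

In particular,
\begin{equation}\label{e.sl}
\rdim(S)\leqslant N-1\qquad\text{if } S\subset\SL_N \text{ and } \ell\nmid N.
\end{equation}

\begin{lem}\label{lem.weights}
Let $A$ be an abelian $\ell$-subgroup of a finite group $H$, and let $P$
be an $\ell$-group of automorphisms of $A$ induced by elements of $H$.
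Then $\widehat A$ has a $P$-stable generating set with at most
$\ed(H;\ell)$ elements.
\end{lem}

\begin{proof}
Let $S$ be a Sylow $\ell$-subgroup of the preimage of $P$ in $N_H(A)$.
It contains $A$ and maps onto $P$. By~\eqref{e.km}, $S$ has a faithful
representation of dimension at most $\ed(H;\ell)$. Take the set of its
$A$-weights.
\end{proof}

We will also use the following standard fact. Suppose $Z$ is central in
$S$, the quotient $S/Z$ is abelian, and $\chi\in\widehat Z$. Let $R$ be
the radical of the alternating pairing $\chi([x,y])$ on $S$. Then every
irreducible representation of $S$ over $\chi$ has dimension
$\sqrt{[S:R]}$.

\section{Proof of Theorem~\ref{thm.defining}: the generic case}

Fix an $F$-stable Borel subgroup $\bT\bU$ of $\bG$, with $\bT$ an
$F$-stable maximal torus. The group $U=\bU^F$ maps isomorphically onto a
Sylow $p$-subgroup of $G$. For a set $\Psi$ of positive roots, let
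$\bU_\Psi$ be the product of the corresponding root subgroups.

We call $p$ \emph{special} if $p=2$ and $\Sigma$ is doubly laced, or
$p=3$ and $\Sigma=G_2$. Let $\alpha_0$ be the highest root and
$\alpha_s$ the highest short root. The centre of $U$ is
$\bU_{\alpha_0}^F$ if $p$ is not special, and it is
$(\bU_{\alpha_0}\bU_{\alpha_s})^F$ if $p$ is special;
see~\cite[Section 3.3]{GLS}.

In this section we assume that $p$ is not special. Then
$Z:=Z(U)\simeq\bbF_q$ has rank $r$. By Lemma~\ref{lem.centre}, it
suffices to prove the following.

\begin{prop}\label{prop.generic}
For each $1\neq\chi\in\widehat Z$, the least dimension of a
representation of $U$ over $\chi$ is $q^{h^\vee-2}$.
\end{prop}

\begin{proof}
Let $\Sigma_i$ be the set of positive roots $\beta$ with
$\langle\beta,\alpha_0^\vee\rangle=i$. Then $\Sigma_2=\{\alpha_0\}$, the
set $\Sigma_1$ has $2h^\vee-4$ elements, and $\beta\mapsto\alpha_0-\beta$
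is an involution of $\Sigma_1$.

Set $\mathbf Q=\bU_{\Sigma_1\cup\Sigma_2}$ and $Q=\mathbf Q^F$. The
commutator is a bilinear form on the vector group
$\mathbf Q/\bU_{\alpha_0}$, which pairs $\beta$ with $\alpha_0-\beta$.
Its coefficients are $\pm1$ for long $\beta$. For short $\beta$ they are
$\pm2$, or $\pm3$ in type $G_2$. Since $p$ is not special, the form is
non-degenerate. Taking $F$-fixed points, we get a non-degenerate
$\bbF_q$-bilinear form $Q/Z\times Q/Z\to Z$. Its composition with $\chi$
is again non-degenerate. Hence every representation of $Q$ over $\chi$
has dimension at least $\sqrt{[Q:Z]}=q^{h^\vee-2}$.

For the opposite inequality, set
\begin{align*}
\Psi&=\Sigma_0\cup\{\beta\in\Sigma_1 : 2\hgt(\beta)>\hgt(\alpha_0)\},\\
\Theta&=\{\beta\in\Sigma_1 : 2\hgt(\beta)=\hgt(\alpha_0)\},
\end{align*}
and $\Psi'=\Psi\cup\Theta\cup\{\alpha_0\}$. No root is higher than
$\alpha_0$. Therefore every root of the form $i\beta+j\gamma$, with
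$\beta\in\Psi$, $\gamma\in\Psi'$ and $i,j>0$, lies in $\Psi$. It follows
that $\bU_{\Psi'}$ is a group and $\bU_\Psi$ is a normal subgroup of it.
Both are $F$-stable, because diagram automorphisms preserve heights.

The quotient $\bU_{\Psi'}^F/\bU_\Psi^F$ contains $Z$ as a central
subgroup of index $q^{|\Theta|}$. So it has an irreducible
representation over $\chi$ of dimension at most $q^{|\Theta|/2}$. The
index of $\bU_{\Psi'}^F$ in $U$ is $q^{(|\Sigma_1|-|\Theta|)/2}$.
Inducing to $U$, we obtain a representation over $\chi$ of dimension at
most $q^{|\Sigma_1|/2}=q^{h^\vee-2}$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.defining}}

Now suppose $p$ is special. The groups $\Sp_{2n}(2^r)$, $n\geqslant2$,
are covered by~\cite[Theorem 1.1(2)]{Kn1}. Five families remain. In the
untwisted cases we write $X_\beta=\bU_\beta^F$, and we recall that $G$
has a graph automorphism which normalizes $U$ and interchanges
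$X_{\alpha_0}$ and $X_{\alpha_s}$. In the twisted cases
$Z:=Z(U)\simeq\bbF_q$, and $\chi$ denotes a non-trivial character
of~$Z$.

\medskip
{\bf The groups $G_2(q)$, $p=3$.}
Let $a$ and $b$ be the short and the long simple root, so that
$\alpha_0=3a+2b$ and $\alpha_s=2a+b$. The subgroups $X_b$ and $X_{3a+b}$
generate a Heisenberg group of order $q^3$ with centre $X_{\alpha_0}$.
Hence a representation of $U$ which is non-trivial on $X_{\alpha_0}$ has
dimension at least $q$. By symmetry, the same holds for $X_{\alpha_s}$.

In characteristic $3$ the commutator relations show that
$H=X_aX_{a+b}X_{2a+b}X_{3a+b}$ is a subgroup. The group
$H\times X_{\alpha_0}$ has index $q$ in $U$. Inducing the characters
trivial on $H$, we get representations of dimension $q$ over every
character of $Z(U)$ that is trivial on $X_{\alpha_s}$. The graph
automorphism supplies those trivial on $X_{\alpha_0}$. By
Lemma~\ref{lem.centre}, $\rdim(U)=2rq$.

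\medskip
{\bf The groups $F_4(q)$, $p=2$.}
We use the positive roots $e_i$, $e_i\pm e_j$ $(i<j)$ and
$\frac12(e_1\pm e_2\pm e_3\pm e_4)$. Thus $\alpha_0=e_1+e_2$ and
$\alpha_s=e_1$. In characteristic $2$, the root subgroups of two
orthogonal short roots commute.

Let $\Pi$ be the set of the eight half-integral positive roots, and put
\[ A=X_{e_1}\prod_{j\geqslant2}X_{e_1+e_j}X_{e_1-e_j},\qquad
Q=A\prod_{\beta\in\Pi}X_\beta,\qquad
L=\langle X_\beta : \beta\perp e_1\rangle . \]
Then $L\simeq\Omega_7(q)$ and $U=Q\rtimes U_L$, where $U_L$ is a Sylow
$2$-subgroup of $L$, of order $q^9$. The group $A$ is the unipotent
radical of a point stabilizer in the subsystem subgroup $B_4(q)$. So $A$
is the natural $7$-dimensional orthogonal module for $L$. The radical of
its bilinear form is $X_{e_1}$, and the $X_{e_1\pm e_j}$ are singular
lines.

Fix a non-trivial additive character $\psi$ of $\bbF_q$. The characters
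of $A$ are the $\psi\circ f$, where $f$ is a linear form on $A$. Suppose
$f$ is non-zero on $X_{e_1}$. The group $A$ is central in $Q$, and the
commutator on $Q/A$ takes values in $X_{e_1}$ and pairs $\beta\in\Pi$
with $e_1-\beta$, with coefficient $\pm1$. Hence $Q$ has a unique
irreducible representation $\theta_f$ over $\psi\circ f$, and
$\dim\theta_f=q^4$. The stabilizer of $f$ in $L$ is
$\Orth(\ker f)\simeq\Orth_6^\pm(q)$, whose Sylow $2$-subgroups have
order $2q^6$. So the $U_L$-orbit of $f$ has at least $q^3/2$ elements.
We conclude that a representation of $U$ which is non-trivial on
$X_{\alpha_s}$ has dimension at least $q^7/2$. By symmetry, the same
holds for $X_{\alpha_0}$.

To attain this bound, choose $f\neq0$ vanishing on all the
$X_{e_1\pm e_j}$. Its stabilizer $O\simeq\Orth_6^+(q)$ contains, with
index $2$, the perfect group $M\simeq\Omega_6^+(q)$ generated by the
long root subgroups of $L$. Let $\Pi^+\subset\Pi$ consist of the four
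roots with an even number of minus signs. The commutator relations show
that $B=(\ker f)\prod_{\beta\in\Pi^+}X_\beta$ is an abelian group
normalized by $M$. Consider the character of $X_{e_1}\times(B\rtimes M)$
which is $\psi\circ f$ on the first factor and trivial on the second.
Inducing it to $Q\rtimes M$ gives a representation of dimension $q^4$,
which extends $\theta_f$. Since $M$ is perfect, this extension is
unique, and so it is $O$-invariant. Since $O/M$ is cyclic, it extends
further to $Q\rtimes O$.

After conjugating by an element of $L$, we may assume that $R=O\cap U_L$
is a Sylow $2$-subgroup of $O$. This does not change $f$ on $X_{e_1}$.
Inducing from $Q\rtimes R$ to $U$, we get a representation of dimension
$q^4\cdot q^3/2$ over the restriction of $\psi\circ f$ to $Z(U)$. The
vectors of $\ker f$ fixed by $R$ form a singular line. This line
contains all the singular $R$-fixed vectors of
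$A=X_{e_1}\oplus\ker f$, so it equals $X_{\alpha_0}$. Hence our central
character is trivial on $X_{\alpha_0}$, while its restriction to
$X_{\alpha_s}$ is an arbitrary non-trivial character. The graph
automorphism and Lemma~\ref{lem.centre} give
$\rdim(U)=2r\cdot q^7/2=rq^{h^\vee-2}$.

\medskip
{\bf The groups ${}^2B_2(q)$.}
Here $U/Z\simeq\bbF_q$, and the commutator is
$(x,y)\mapsto xy^\sigma+x^\sigma y$, where $\sigma$ is the automorphism
of $\bbF_q$ with $x^{\sigma^2}=x^2$. Write $\chi(z)=(-1)^{\Tr(cz)}$ with
$c\neq0$. Since
\[ \Tr\big(c(xy^\sigma+x^\sigma y)\big)=\Tr\big(y^\sigma(cx+c^\sigma x^2)\big), \]
the radical of the pairing has order $2$ in $U/Z$. So all irreducible
representations over $\chi$ have dimension $\sqrt{q/2}$, and
$\rdim(U)=r\sqrt{q/2}$.

\medskip
{\bf The groups ${}^2G_2(q)$.}
Let $E$ be the group of $F$-fixed points of the product of the four
non-simple positive root subgroups. It is abelian, normal of index $q$
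in $U$, and $[U,E]\subset Z$. Identify $U/E$, $E/Z$ and $Z$ with
$\bbF_q$ by means of the coordinates at the long roots $b$, $3a+b$ and
$3a+2b$. The commutator $U/E\times E/Z\to Z$ becomes
$(x,y)\mapsto\pm xy$. Thus every character of $E$ extending $\chi$ has
an orbit of size $q$. All irreducible representations over $\chi$
therefore have dimension $q$, and $\rdim(U)=rq$.

\medskip
{\bf The groups ${}^2F_4(q)$.}
In the coordinates used for $F_4(q)$, set
\begin{align*}
\Gamma_1&=\{e_1,\ e_1+e_2\},&
\Gamma_2&=\{e_1\pm e_3,\ e_1\pm e_4,\ \tfrac12(e_1+e_2\pm e_3\pm e_4)\},\\
\Gamma_3&=\{e_2,\ e_1-e_2\},&
\Gamma_4&=\{e_2\pm e_3,\ e_2\pm e_4,\ \tfrac12(e_1-e_2\pm e_3\pm e_4)\}.
\end{align*}
The map $F$ permutes the roots by an angle-preserving involution which
interchanges $\alpha_0$ and $\alpha_s$. The $\Gamma_i$ are level sets of
the function $\cos\angle(\beta,\alpha_0)+\cos\angle(\beta,\alpha_s)$, so
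they are $F$-stable. Put
\[ E=\bU_{\Gamma_1\cup\Gamma_2}^F,\qquad K=\bU_{\Gamma_1\cup\Gamma_3}^F,
\qquad Q=\bU_{\Gamma_1\cup\dots\cup\Gamma_4}^F . \]
The root subgroups for $\Gamma_1\cup\Gamma_2$ commute with one another
and with those for $\Gamma_3$. Their only non-trivial commutators with
those for $\Gamma_4$ come from pairs of roots of equal length whose sum
lies in $\Gamma_1$. So $E$ is abelian, $K$ centralizes $E$, and
$[Q,E]\subset Z$.

In the coordinates at the long roots, the commutator
$Q/EK\times E/Z\to Z$ is the standard pairing
$\bbF_q^4\times\bbF_q^4\to\bbF_q$. Hence a representation of $U$ over
$\chi$ has at least $q^4$ distinct $E$-weights. Each weight space is
stable under $K$, which is a Sylow $2$-subgroup of a subgroup
${}^2B_2(q)$. By the Suzuki case, the representation has dimension at
least $m:=q^4\sqrt{q/2}$.

On the other hand, ${}^2F_4(q)$ has a faithful irreducible character of
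degree $\sqrt{q/2}\,(q^2-1)(q^3+1)$; see~\cite[Section 13.9]{Ca}. A
torus of the subgroup ${}^2B_2(q)$ permutes the $q-1$ non-trivial
characters of $Z$ transitively. So each of them occurs, with
multiplicity at most $\sqrt{q/2}\,(q+1)(q^3+1)<2m$. As the character
degrees of $U$ are powers of $2$, there is a representation of dimension
$m$ over each $\chi$. Thus $\rdim(U)=rm$. This completes the proof of
Theorem~\ref{thm.defining}. \qed

\begin{remark}
The last argument applies to ${}^2F_4(2)$, and it also gives the value
$16$ for the Tits group ${}^2F_4(2)'$. Indeed, an element of order $5$
in the Levi subgroup ${}^2B_2(2)$ acts irreducibly on $E/Z$ and on
$Q/EK$. So the derived group contains $E$ and covers $Q/EK$, and the
lower bound persists.
\end{remark}

\section{Exceptional groups at small primes}

From now on $\ell\neq p$. Let $\Lambda_r\subset\Lambda$ be the root
lattice and the weight lattice of $\Sigma$. Set $e=\ell$ if $\ell$ is
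odd, and $e=4$ if $\ell=2$. The following table defines an integer $m$
for eleven pairs $(\Sigma,\ell)$. The other columns will be explained in
the proof; simple roots are numbered as in Bourbaki.

\begin{center}
\begin{tabular}{|c|c|c||c|c|c|c|}
\hline
$\Sigma$ & $\ell$ & $m$ & $\alpha$ & $\Sigma'$ & $[W:W(\Sigma')]$ & $\Psi$\\ \hline
$G_2$ & $2$ & $4$ & $\alpha_2$ & $A_1+\tilde A_1$ & $3$ & $\Sigma'$\\
$G_2$ & $3$ & $3$ & $\alpha_1$ & $A_2$ & $2$ & $\Sigma'$\\
$F_4$ & $2$ & $16$ & $\alpha_4$ & $B_4$ & $3$ & $4A_1$\\
$F_4$ & $3$ & $9$ & $\alpha_2$ & $A_2+\tilde A_2$ & $32$ & $\Sigma'$\\
$E_6$ & $2$ & $16$ & $\alpha_1$ & $D_5$ & $27$ & \\
$E_6$ & $3$ & $27$ & $\alpha_4$ & $3A_2$ & $240$ & $\Sigma'$\\
$E_7$ & $2$ & $64$ & $\alpha_1$ & $D_6+A_1$ & $63$ & $7A_1$\\
$E_7$ & $3$ & $27$ & $\alpha_7$ & $E_6$ & $56$ & $3A_2$\\
$E_8$ & $2$ & $128$ & $\alpha_1$ & $D_8$ & $135$ & $8A_1$\\
$E_8$ & $3$ & $81$ & $\alpha_7$ & $E_6+A_2$ & $2240$ & $4A_2$\\
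$E_8$ & $5$ & $25$ & $\alpha_5$ & $2A_4$ & $48384$ & $\Sigma'$\\ \hline
\end{tabular}
\end{center}

\begin{prop}\label{prop.small}
Let $(\Sigma,\ell,m)$ be as in the table.

\smallskip
(a) Every finite $\ell$-subgroup $S$ of the adjoint group of type
$\Sigma$ over $\overline{\bbF}_p$ satisfies $\rdim(S)\leqslant m$.

\smallskip
(b) Suppose $q\equiv\eps\pmod e$, where $\eps=\pm1$. Let $G$ be one of
$G_2(q)$, $F_4(q)$, $E_7(q)$, $E_8(q)$ or, if $\ell=3$, $E_6^\eps(q)$.
Then $\ed(G;\ell)=m$.
\end{prop}

\begin{proof}
(a) The group $S$ normalizes a maximal torus; see~\cite[II.5.16]{SS}.
After conjugation, its image in $W$ lies in any prescribed Sylow
$\ell$-subgroup $P$. Suppose $\Delta\subset\Sigma$ is $P$-stable and
generates $\Lambda_r$. Then the sum of the root spaces
$\mathfrak g_\beta$, $\beta\in\Delta$, is a faithful $S$-module. Indeed,
an element acting trivially fixes $\Delta$ pointwise, so it lies in the
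torus, and there it is killed by every root. It thus suffices to find
such a set $\Delta$ with $m$ elements.

The coefficient of the simple root $\alpha$ in the highest root is $1$
or $\ell$. Let $\kappa(\lambda)$ be the coefficient of $\alpha$ in
$\lambda\in\Lambda_r$, taken in $\bbZ$ or in $\bbZ/\ell$ respectively.
The kernel of $\kappa$ is spanned by the subsystem $\Sigma'$. Let
$\Delta$ be the set of roots of minimal length with $\kappa=1$. It is
stable under $W(\Sigma')$, which has index prime to $\ell$, except for
$(E_6,3)$. In that case the normalizer of $\Sigma'$ has index $40$. Its
$3$-subgroups act trivially on $\Lambda_r/\ker\kappa\simeq\bbZ/3$, and
so they preserve $\Delta$.

The set $\Delta$ consists of the weights of a tensor product of
non-trivial minuscule representations, one for each component of
$\Sigma'$. So the differences of its elements generate $\ker\kappa$, and
$\Delta$ generates $\Lambda_r$. In the first ten rows $|\Delta|=m$. In
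the last row $\Delta$ consists of the $50$ weights $x_i+y_j+y_{j'}$ with
$j\neq j'$, where the $x_i$ and the $y_j$ are the weights of
$5$-dimensional representations of the two factors, indexed by
$\bbZ/5$. We replace $\Delta$ by the $25$ weights $x_i+y_j+y_{j+1}$.
They are stable under the group $P\simeq(\bbZ/5)^2$ which shifts the
indices, and they still generate $\Lambda_r$.

\smallskip
(b) Since $G$ embeds in the adjoint group, it remains to prove the lower
bound. For the groups listed there is a maximal torus $\bT\subset\bG$ on
which $F$ acts by $t\mapsto t^{\eps q}$. Then $\bT^F$ contains the
$e$-torsion subgroup $\bT[e]$, and all of $W$ is represented in $\bG^F$.
Let $A$ be the image of $\bT[e]$ in $G$. Its character group is
\[ \widehat A=\Lambda_r/(\Lambda_r\cap e\Lambda). \]

Let $\Psi=\Psi_1+\dots+\Psi_t$ be the subsystem in the last column. Each
$\Psi_i$ has type $A_{\ell-1}$. Denote its weight lattice by
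$\Lambda_i$, and let $c_i\in W(\Psi_i)$ be an element of order $\ell$.
Orthogonal projection gives homomorphisms
\[ \widehat A\longrightarrow\bigoplus_i\Lambda_i/e\Lambda_i
\longrightarrow\bigoplus_i\Lambda_i/\bbZ\Psi_i\simeq\bbF_\ell^t . \]
Call the composite $g$, and its image $C$. Thus $C$ is the glue code of
$\Psi$ in $\Lambda_r$.

If $x\in\Lambda_i\setminus\bbZ\Psi_i$, then
$c_ix\not\equiv x\pmod{e\Lambda_i}$. For $\ell=2$ this says that
$x\not\equiv-x\pmod4$ for odd $x$. For odd $\ell$, identify $\Lambda_i$
with $\bbZ[\zeta_\ell]$ and $c_i$ with $\zeta_\ell$. Then
$(1-\zeta_\ell)x$ has valuation $1$ at $1-\zeta_\ell$, while $\ell$ has
valuation $\ell-1\geqslant2$.

Let $P$ be a Sylow $\ell$-subgroup of the normalizer of $\Psi$ in $W$,
containing the $c_i$. Each $c_i$ preserves $g$ and acts trivially on the
other $\Lambda_j$. Hence, for $\lambda\in\widehat A$,
\begin{equation}\label{e.orbit}
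|P\lambda|\geqslant|P\,g(\lambda)|\cdot\ell^{\,\mathrm{wt}\,g(\lambda)},
\end{equation}
where $\mathrm{wt}$ is the number of non-zero coordinates. By
Lemma~\ref{lem.weights}, it now suffices to find a proper subcode
$C_0\subset C$ such that the right hand side is at least $m$ whenever
$g(\lambda)\notin C_0$. For the codes which appear below,
see~\cite[Chapters 5 and 7]{CS}.

\smallskip
\emph{The rows with $\Psi=\Sigma'$.} Here $C$ has order $\ell$, and its
non-zero words have weight $t$, by the description of $\Delta$ in (a).
Take $C_0=0$. We get $\ell^t=4,3,9,27,25$, as required.

\smallskip
\emph{$(E_7,3)$.} Take $\Psi\subset E_6$. We may assume that $P$
permutes the three components cyclically. The code $C$ contains the glue
word of $E_6$, which has weight $3$, and is orthogonal to it. So $C$ has
no word of weight $1$. A word of weight $2$ has an orbit of size at
least $3$, since its support is moved. With $C_0=0$ we get $27$.

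\smallskip
\emph{$(E_8,3)$.} Here $C$ is the tetracode, all of whose non-zero words
have weight $3$. The group $P$ permutes the first three coordinates
cyclically. Let $C_0$ be the kernel of the fourth coordinate. The
support of a word outside $C_0$ is moved by $P$, and we get
$3\cdot27=81$.

\smallskip
\emph{$(F_4,2)$.} Take $\Psi=\{\pm e_1\pm e_2,\ \pm e_3\pm e_4\}$ and
$P\subset W(B_4)$. Let $C_0$ be the image of the integral vectors. The
remaining words are the four words with one non-zero entry in each of
the two pairs of coordinates. They form one orbit, and we get
$4\cdot2^2=16$.

\smallskip
\emph{$(E_7,2)$ and $(E_8,2)$.} The code $C$ is the space of linear
functions on $\bbF_2^3\setminus\{0\}$ in the first case, and the space
of affine functions on $\bbF_2^3$ in the second. The normalizer of
$\Psi$ acts as $\GL_3(2)$ and as $\mathrm{AGL}_3(2)$ respectively. In
suitable coordinates, $P$ acts transitively on the functions which
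involve $x_3$. These have weight $4$, and there are $4$ and $8$ of them
respectively. They form the complement of a subcode $C_0$, and we get
$4\cdot2^4=64$ and $8\cdot2^4=128$.
\end{proof}

\section{Proof of Theorem~\ref{thm.odd}}

For classical groups the theorem is a restatement
of~\cite[Theorem 1.1]{Kn2}. So let $G$ be exceptional.

\medskip
{\bf The case $\ell\geqslant5$.}
By the Sylow theorems of M.~Brou\'e and G.~Malle~\cite{BM}
(see also~\cite[Chapter 25]{MT}), $G$ contains an abelian $\ell$-subgroup
of rank $a(d)$ whose order is the $\ell$-part of $\Phi_d(q)^{a(d)}$.
Hence $\ed(G;\ell)\geqslant a(d)$. The prime $\ell$ divides $\Phi_i(q)$
only for $i=d\ell^j$. So this subgroup is a Sylow subgroup, and equality
holds, unless some $\Phi_{d\ell^j}$ with $j\geqslant1$ divides the order
polynomial. From the order formulas, this happens only in the following
cases:

\smallskip
(i) $\ell=5$, $G=E_6^\eps(q)$ and $q\equiv\eps\pmod5$;

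(ii) $\ell=5$ or $7$, $G=E_7(q)$ and $q\equiv\pm1\pmod\ell$;

(iii) $\ell=7$, $G=E_8(q)$ and $q\equiv\pm1\pmod7$;

(iv) $\ell=5$ and $G=E_8(q)$.

\smallskip
In cases (i)--(iii), $a(d)$ is the rank of $\Sigma$. The Weyl group of a
subsystem of type $A_5+A_1$, $A_7$ or $A_8$, respectively, has index
prime to $\ell$ in $W$. As in the proof of
Proposition~\ref{prop.small}(a), a Sylow $\ell$-subgroup of $G$ is
therefore conjugate into the corresponding subsystem subgroup. It lifts
to $\SL_6\times\SL_2$, $\SL_8$ or $\SL_9$, since the centres of these
groups have order prime to $\ell$. Now~\eqref{e.sl} gives the upper
bounds $5+1$, $7$ and $8$, which equal $a(d)$.

In case (iv), Proposition~\ref{prop.small} gives $25$ if
$q\equiv\pm1\pmod5$. If $q\equiv\pm2\pmod5$, then $G$ has a subgroup
$\SU_5(q^2)$; see~\cite{LSS}. Both groups have order with $5$-part
$5\,(q^2+1)_5^4$. A Sylow $5$-subgroup is thus a non-abelian subgroup of
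$\SL_5$, and the value is $5$.

\medskip
{\bf The case $\ell=3$.}
The Suzuki groups have order prime to $3$, and for ${}^2G_2(q)$ the
prime $3$ is the defining one. Proposition~\ref{prop.small} covers
$G_2(q)$, $F_4(q)$, $E_7(q)$, $E_8(q)$, and $E_6^\eta(q)$ with
$q\equiv\eta\pmod3$. If $q\equiv-\eta\pmod3$, then the subgroup $F_4(q)$
of $E_6^\eta(q)$ has index $q^{12}(q^5-\eta)(q^9-\eta)$, which is prime
to $3$. So the value is $9$. The group ${}^2F_4(q)$ contains $\SU_3(q)$
with index prime to $3$; see~\cite{LSS}. Its Sylow $3$-subgroups are
therefore non-abelian subgroups of $\SL_3$, and the value is $3$.

Finally, let $G={}^3D_4(q)$. It contains $G_2(q)$, so the value is at
least $3$. Let $g\in G$ have order $3$. The three $8$-dimensional
modules for $\bG=\mathrm{Spin}_8$ are self-dual, and their restrictions
to $G$ are Frobenius twists of one another. So the $\zeta$-eigenspace of
$g$ has the same dimension $j\leqslant4$ in all three. Suppose $j=4$. We
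may choose the weights $\pm e_i$ of the vector module so that
$e_i(g)=\zeta$ for all $i$. One of the half-spin modules has the six
weights $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ with exactly two minus
signs. Since $g$ has odd order, they are all trivial on $g$, which is a
contradiction. Thus $j\leqslant3$, and Lemma~\ref{lem.eigen} shows that
the value is $3$. \qed

\section{Proof of Theorem~\ref{thm.two}}

{\bf Part (a).}
Proposition~\ref{prop.small} covers $G_2(q)$, $F_4(q)$, $E_7(q)$ and
$E_8(q)$. For $E_6^\pm(q)$ the upper bound is
Proposition~\ref{prop.small}(a), and the lower bound comes from the
subgroup $F_4(q)$. The group ${}^3D_4(q)$ contains $G_2(q)$ with odd
index $q^6(q^8+q^4+1)$. The Sylow $2$-subgroups of ${}^2G_2(q)$ are
elementary abelian of order $8$; see~\cite[Section 4.10]{GLS}.

\medskip
{\bf Part (b).}
The Sylow $2$-subgroups of $\PSL_2(q)$ are dihedral and contain
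$(\bbZ/2)^2$. For odd $N$, the upper bound $N-1$ is~\eqref{e.sl}. For
the lower bound we use the diagonal matrices with entries $\pm1$ and
determinant $1$. In the unitary and orthogonal cases these are taken
with respect to an orthonormal basis, after scaling the form, and in the
orthogonal case they have trivial spinor norm.

If $q^n\equiv-\eta\pmod4$, then $-1\notin\Omega_{2n}^\eta(q)$. The
$(-1)$-eigenspace of an involution in this group is then a proper
subspace of even dimension. So Lemma~\ref{lem.eigen} gives the upper
bound $2n-2$. The subgroup $\Omega_{2n-1}(q)$ gives the lower bound.

\medskip
For parts (c) and (d), let $n\geqslant2$. If $n$ is not a power of $2$,
let $n=n_1+\dots+n_s$ be its binary expansion, with $n_1<\dots<n_s$.
Otherwise put $s=2$ and $n_1=n_2=n/2$. In both cases
\[ \mu(2n)=4n_1(n_2+\dots+n_s). \]
Divide $\{1,\dots,n\}$ into \emph{blocks} $B_i$ of size $n_i$, and halve
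each block repeatedly. The permutations of $B_i$ which respect these
subdivisions form a transitive $2$-group $P_i$. A Sylow $2$-subgroup of
$\mathrm S_n$ is $P_1\times\dots\times P_s$, extended by an involution
interchanging $B_1$ and $B_2$ if $n$ is a power of $2$.

\medskip
{\bf Upper bounds in (c) and (d).}
Let $I$ be one of $\Sp_{2n}(q)$, $\GL_{2n}^\eta(q)$, or
$\Orth_{2n}^\eta(q)$ with $q^n\equiv\eta\pmod4$. By~\cite{CF}, a Sylow
$2$-subgroup $S$ of $I$ lies in the stabilizer of a decomposition of the
natural module into $n$ planes. This decomposition is orthogonal if
there is a form. Thus the natural module $V$ over $\overline{\bbF}_p$ is
a sum $V_1\oplus\dots\oplus V_s$ with $\dim V_i=2n_i$. Each $V_i$ is
$S$-stable, except that $S$ may interchange $V_1$ and $V_2$ when $n$ is
a power of $2$.

Consider the $S$-submodule $\bigoplus_{j\geqslant2}V_1\cdot V_j$ of
$\mathrm{Sym}^2V$, of dimension $\mu(2n)$. An element interchanging
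$V_1$ and $V_2$ acts non-trivially on it, because $\dim V_1\geqslant2$.
So an element of the kernel acts by a scalar $c$ on $V_1$ and by
$c^{-1}$ on the other summands. In the symplectic and orthogonal cases
$c=\pm1$. The same is true for $\GL_{2n}^\eta(q)$ when
$q\equiv-\eta\pmod4$, since $c$ has $2$-power order dividing $q-\eta$.
In these cases the kernel is $\{\pm1\}$, and
$\ed(G;2)\leqslant\mu(2n)$.

For $\GL_{2n}^\eta(q)$ with $q\equiv\eta\pmod4$, we use instead
$\bigoplus_{j\geqslant2}\Hom(V_1,V_j)$ if $n$ is not a power of $2$, and
$\Hom(V_1,V_2)\oplus\Hom(V_2,V_1)$ if it is. The kernel is the group of
scalars in $S$, and the dimensions are $\mu(2n)$ and $2\mu(2n)$.

\medskip
{\bf Lower bound in (c).}
Since $\PSp_4(q)\simeq\Omega_5(q)$, we may assume that $n\geqslant3$.
Decompose the natural module into $n$ orthogonal planes. In the
orthogonal case the hypothesis $q^n\equiv\eta\pmod4$ means that there is
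an orthonormal basis, and we use coordinate planes. Let $\rho_i$ be an
element of order $4$ and determinant $1$ in the isometry group of the
$i$th plane, chosen in the same way for every $i$. The products
$\prod\rho_i^{t_i}$ with $\sum t_i$ even lie in $\Sp_{2n}(q)$ or
$\Omega_{2n}^\eta(q)$. Let $A$ be the image in $G$ of the group they
form. Writing $\one=(1,\dots,1)$, we have
\[ \widehat A=\Big\{\lambda\in(\bbZ/4)^n : \sum\lambda_i \text{ is even}\Big\}
\Big/\langle2\cdot\one\rangle . \]
All permutations of the coordinates, and all changes of an even number
of signs, are induced by $G$. In the orthogonal case they are generated
by products of two reflections in vectors of equal norm. Let $P$ be
generated by these sign changes and by $P_1\times\dots\times P_s$.

Call a set of indices \emph{odd} for $\lambda$ if the sum of the
corresponding $\lambda_i$ is odd.

\smallskip
\emph{Claim.} If two distinct blocks $B_i$ and $B_j$ are odd for
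$\lambda$, then $|P\lambda|\geqslant4n_in_j$.

\smallskip
An odd set has exactly one odd half. By passing repeatedly to that half,
we attach to $\lambda$ indices $x\in B_i$ and $y\in B_j$ with
$\lambda_x$ and $\lambda_y$ odd. This gives a $P$-equivariant map from
$P\lambda$ onto $B_i\times B_j$. Since $n\geqslant3$, one of the two
blocks has size at least $2$. At the last halving in that block we
discard an index $z$ with $\lambda_z$ even. Now change the signs on
$\emptyset$, $\{x,z\}$, $\{y,z\}$ or $\{x,y\}$. We obtain four vectors in
the fibre over $(x,y)$, with distinct pairs of coordinates at $x$ and
$y$. They all have the same coordinate at $z$, so they remain distinct
modulo $2\cdot\one$. This proves the claim.

\smallskip
The parities of the block sums define a $P$-invariant surjection from
$\widehat A$ onto the space of vectors of even weight in $\bbF_2^s$.
Deleting the first coordinate identifies this space with $\bbF_2^{s-1}$.
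A $P$-stable generating set of $\widehat A$ therefore contains $s-1$
elements whose images form a basis. These elements lie in distinct
orbits. Since some term of the determinant of this basis is non-zero, we
can label them $\lambda^{(2)},\dots,\lambda^{(s)}$ in such a way that
$B_j$ is odd for $\lambda^{(j)}$. Some other block is then odd for
$\lambda^{(j)}$ as well, so its orbit has at least $4n_1n_j$ elements.
By Lemma~\ref{lem.weights},
$\ed(G;2)\geqslant\sum_{j\geqslant2}4n_1n_j=\mu(2n)$.

\medskip
{\bf Lower bound in (d).}
The subgroup $\PSp_N(q)$ gives $\ed(G;2)\geqslant\mu(N)$. It remains to
consider the case where $N$ is a power of $2$ and $q\equiv\eta\pmod4$.
For $N=4$ we have $G\simeq\POm_6^\eta(q)$, and part (c) gives
$\mu(6)=8=2\mu(4)$.

Let $N\geqslant8$. Let $A$ be the image in $G$ of the group of diagonal
matrices of determinant $1$ whose entries are fourth roots of unity.
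Then
\[ \widehat A=\Big\{\lambda\in(\bbZ/4)^N : \sum\lambda_i=0\Big\}\Big/\langle\one\rangle , \]
and $G$ induces all permutations of the coordinates. Let $P$ be the
Sylow $2$-subgroup of $\mathrm S_N$ defined by repeated halving of
$\{1,\dots,N\}$, and let $H_1$, $H_2$ be the two halves. Since $4$
divides $N/2$, the sum $\sigma(\lambda)\in\bbZ/4$ of the coordinates in
$H_1$ is well defined on $\widehat A$. A generating set must contain
some $\lambda$ with $\sigma(\lambda)$ odd. Then both $H_1$ and $H_2$ are
odd for $\lambda$.

Whether a set of even size is odd for $\lambda$ is not affected by
adding $\one$. So in each $H_i$, repeated halving leads to a
well-defined odd pair of indices. Exactly one ordering $(x,x')$ of this
pair satisfies $\lambda_x-\lambda_{x'}=1$ in $\bbZ/4$. In this way
$\lambda$ determines a point of $H_1\times H_2$, equivariantly for the
subgroup $P_0\subset P$ of index $2$ which preserves the halves. Hence
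$|P_0\lambda|\geqslant N^2/4$. An element of $P\setminus P_0$ replaces
$\sigma(\lambda)$ by $-\sigma(\lambda)\neq\sigma(\lambda)$, so
$|P\lambda|\geqslant N^2/2=2\mu(N)$. Lemma~\ref{lem.weights} completes
the proof. \qed

\section{Examples}

We close with two consequences for the absolute essential dimension.

\begin{example}
Over $\mathbb C$ we have
\[ 268\,435\,456\leqslant\ed(E_8(2))\leqslant545\,925\,250 . \]
The lower bound is $2^{28}$, from Example~\ref{ex.e8}. The upper bound
is the degree $q\Phi_4^2\Phi_8\Phi_{12}\Phi_{20}\Phi_{24}$ of a
unipotent character, evaluated at $q=2$; see~\cite[Section 13.9]{Ca}.
\end{example}

\begin{example}
Suppose $\operatorname{char}(k)=p$ and $q\equiv\eta\pmod3$. Let
$\widetilde G=3\cdot E_6^\eta(q)$ be the group of fixed points in the
simply connected group of type $E_6$. Then
\[ \ed(\widetilde G)=\ed(\widetilde G;3)=27 . \]
The upper bound comes from the faithful $27$-dimensional module over
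$k$. For the lower bound, take $A=\bT[3]\subset\widetilde G$, so that
$\widehat A=\Lambda/3\Lambda$, and take $\Psi=3A_2$. The glue code is
non-zero and has no word of weight $1$. So~\eqref{e.orbit} gives $27$,
exactly as in the case $(E_7,3)$ of Proposition~\ref{prop.small}.
\end{example}

\end{document}
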